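# The continuity of derivations from group algebras and torsion quotients of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the group algebra $L^1(G)$ of a locally compact group admits a discontinuous derivation into a Banach bimodule, then $G$ has an infinite discrete torsion quotient in which every abelian subgroup is finite. Finitely generated subgroups of this quotient whose growth function satisfies $\sum n^{-2}\log v(n)<\infty$ are finite as well. This answers a question from Dales' 1978 survey affirmatively for all elementary amenable groups, all branch groups, all irreducible lattices of higher rank, and all groups of growth at most $\exp(n^\alpha)$, $\alpha<1$. The question remains open for free groups. For the algebras of $p$-pseudofunctions, $1<p<\infty$, we obtain the continuity of all derivations when the group is linear or contains a nonabelian free subgroup.

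*2020 Mathematics Subject Classification*: 46H40, 43A20, 22D15, 20F50

## 1. Introduction

Let $A$ be a complex Banach algebra and $Y$ a Banach $A$-bimodule. A linear map $D:A\to Y$ is a *derivation* if
$$D(ab)=a\cdot D(b)+D(a)\cdot b,\qquad a,b\in A.\tag{1.1}$$
Ringrose [20] proved that every derivation from a $C^*$-algebra is continuous. On the other hand, the disc algebra admits discontinuous derivations [5]. It is a long-standing problem [6, Question 22] whether every derivation from the group algebra $L^1(G)$ of a locally compact group is continuous.

The answer is affirmative for abelian and compact groups [14]. Willis [24] proved it for connected groups and for *factorizable* groups, i.e., products of finitely many abelian subgroups. He also proved it for every $G$ when the bimodule is commutative [23]. Runde [21] treated compactly generated groups of polynomial growth. More recently, Flores extended Runde's method to generalized convolution algebras [11] and to $L^p$-crossed products [12], again over groups of polynomial growth. The introduction of [12] describes the present state of the problem.

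These arguments usually have two steps. One shows that the continuity ideal of $D$ has finite codimension, and then one factorizes null sequences in this ideal. The second step is available for all groups, by a theorem of Willis [25] whose proof uses boundaries of random walks. The first step has required either a decomposition of $G$ into finitely many manageable subgroups, or a functional calculus on a dense subalgebra of $L^1(G)$.

The purpose of this article is to show that the first step can fail only if $G$ has a discrete quotient of Burnside type: an infinite torsion group with no infinite abelian subgroup, and indeed with no infinite subgroup of sufficiently slow growth (Theorem 3.3). Connected groups, factorizable groups and groups of polynomial growth have no such quotients. Nor do elementary amenable groups, branch groups, or irreducible lattices of higher rank, so the problem is settled for these classes. We do not settle it for all groups; in particular, our result does not apply to nonabelian free groups.

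The proof rests on a structure theorem for bounded groups of invertible elements in certain Banach algebras, which we establish in Section 2. Derivations from $L^1(G)$ are treated in Section 3. Section 4 concerns algebras of pseudofunctions, for which the method covers free groups too.

## 2. Bounded groups in Banach algebras with few orthogonal elements

Elements $a,b$ of an algebra are *orthogonal* if $ab=ba=0$. We will say that an algebra has *property* (F) if it contains no infinite sequence of pairwise orthogonal non-nilpotent elements. An element of a unital algebra will be called *semisimple* if it is annihilated by a polynomial with simple roots. Such an element is a linear combination of orthogonal idempotents which are polynomials in it.

A locally compact group with left Haar measure $m$ will be said to have *moderate growth* if
$$\sum_{n=1}^\infty \frac{\log^+ m(V^n)}{n^2}<\infty$$
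for every compact neighbourhood $V$ of the identity. Groups of polynomial growth have moderate growth; in particular, so do abelian groups and locally finite discrete groups. The condition also holds when the growth is at most $\exp(n^\alpha)$ with $\alpha<1$, or even $\exp(n/(\log n)^{1+\varepsilon})$ with $\varepsilon>0$.

We will prove that a closed bounded group in a Banach algebra with property (F) has, modulo a compact normal subgroup, no infinite subgroups of moderate growth. The first two lemmas are of a kind familiar in automatic continuity (cf. [1,24]).

**Lemma 2.1.** *In a unital algebra with property* (F), *the unital subalgebra generated by a commuting family of semisimple elements is spanned by finitely many orthogonal idempotents with sum $1$.*

*Proof.* The spectral idempotents of the members of the family generate a Boolean algebra, which spans the subalgebra in question. An infinite Boolean algebra contains an infinite sequence of pairwise disjoint nonzero elements, and this is excluded by (F). $\square$

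**Lemma 2.2.** *Let $u$ be an invertible element of a unital Banach algebra with property* (F). *If*
$$\sum_{n\in\mathbb Z}\frac{\log^+\|u^n\|}{1+n^2}<\infty,$$
*then the spectrum $\sigma(u)$ is finite. If $\sup_{n\in\mathbb Z}\|u^n\|<\infty$, then $u$ is semisimple.*

*Proof.* Put $w(n)=\max(1,\|u^n\|)$. This is a submultiplicative weight, and our assumption forces $w(n)^{1/|n|}\to1$. Hence $\sigma(u)\subseteq\mathbb T$. Moreover, the Beurling algebra $\ell^1(\mathbb Z,w)$ is a regular Banach function algebra on $\mathbb T$ [10]. The map $\varphi\mapsto\varphi(u)=\sum\varphi(n)u^n$ is a homomorphism, and $\sigma(\varphi(u))=\hat\varphi(\sigma(u))$.

Suppose that $\sigma(u)$ is infinite. Choose pairwise disjoint open sets $O_1,O_2,\dots\subseteq\mathbb T$, each meeting $\sigma(u)$. By regularity there are $\varphi_k$ such that $\hat\varphi_k$ vanishes off $O_k$ but not on all of $\sigma(u)$. The elements $\varphi_k(u)$ are pairwise orthogonal and non-nilpotent, a contradiction.

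Now let the powers of $u$ be bounded, and let $q$ be the Riesz idempotent of $\zeta\in\sigma(u)$. In the corner with unit $q$, the element $\zeta^{-1}uq$ is doubly power bounded and has spectrum $\{1\}$. By Gelfand's theorem it equals $q$. Thus $u$ is semisimple. $\square$

For the rest of this section, $R$ is a nonzero unital Banach algebra with property (F), and $\Gamma$ is a norm closed, bounded group of invertible elements of $R$. Put
$$\mathfrak g=\{x\in R\,;\ \exp(tx)\in\Gamma\text{ for every }t\in\mathbb R\}.$$
By the Lie–Trotter product and commutator formulas, $\mathfrak g$ is a real Lie subalgebra of $R$. It is invariant under conjugation by $\Gamma$.

**Proposition 2.3.** *The unital complex subalgebra $B$ of $R$ generated by $\mathfrak g$ is finite-dimensional.*

*Proof.* If $x\in\mathfrak g$ and $t>0$ is small, then $x=t^{-1}\log\exp(tx)$, the logarithm being given by its power series. By Lemma 2.2, $x$ is therefore semisimple, and its spectrum is purely imaginary.

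If both $x$ and $ix$ lie in $\mathfrak g$, then $\zeta\mapsto\exp(\zeta x)$ is a bounded entire function, so $x=0$. Hence the formula $\overline{x+iy}=x-iy$, $x,y\in\mathfrak g$, defines a conjugation of the complex Lie algebra $\mathfrak g_{\mathbb C}=\mathfrak g+i\mathfrak g\subseteq R$.

Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak g$. By Lemma 2.1, $\mathfrak t_{\mathbb C}=\mathfrak t+i\mathfrak t$ lies in the span of orthogonal idempotents $q_1,\dots,q_s$ with sum $1$. For $h\in\mathfrak t_{\mathbb C}$, the operator $\operatorname{ad}h$ is a scalar on each space $q_jRq_k$. Consequently $\mathfrak g_{\mathbb C}$ is the direct sum of finitely many spaces
$$V_\alpha=\{z\in\mathfrak g_{\mathbb C}\,;\ [h,z]=\alpha(h)z\text{ for every }h\in\mathfrak t_{\mathbb C}\},$$
where the linear forms $\alpha$ are purely imaginary on $\mathfrak t$. Thus $\overline{V_\alpha}=V_{-\alpha}$, and $V_0=\mathfrak t_{\mathbb C}$ by maximality.

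Let $\alpha\ne0$ and $0\neq z=x+iy\in V_\alpha$. Since $[h,z^n]=n\alpha(h)z^n$ and $\operatorname{ad}h$ is bounded, $z$ is nilpotent. We have $[z,\bar z]\in\mathfrak t_{\mathbb C}$, and we claim that $c=\alpha([z,\bar z])$ is nonzero.

Otherwise $[z,\bar z]$ commutes with $z$, and so is quasinilpotent by the Kleinecke–Shirokov theorem. Being a linear combination of $q_1,\dots,q_s$, it is then zero. Hence $x$ and $y$ commute. This makes $z$ semisimple as well as nilpotent, which is impossible.

Suppose now that $w\in V_\alpha$ and $[\bar z,w]=0$. Put $w_n=(\operatorname{ad}z)^nw\in V_{(n+1)\alpha}$. The Jacobi identity gives, by induction,
$$[\bar z,w_n]=-\tfrac12\,c\,n(n+1)\,w_{n-1},\qquad n\ge1.$$
As $w_n=0$ for large $n$, it follows that $w=0$. Thus $\operatorname{ad}\bar z$ maps $V_\alpha$ injectively into $\mathfrak t_{\mathbb C}$, and $\dim\mathfrak g<\infty$.

Finally, if $x_1,\dots,x_d$ is a basis of $\mathfrak g$, then the monomials $x_1^{n_1}\cdots x_d^{n_d}$ span $B$. Each $x_j$ is algebraic, so $\dim B<\infty$. $\square$

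Put $K=\Gamma\cap B$. A finite-dimensional unital subalgebra is closed under inversion, so $K$ is a compact normal subgroup of $\Gamma$. It contains $\exp\mathfrak g$. We regard $\Gamma/K$ as a discrete group, whatever its quotient topology may be.

**Lemma 2.4.** *The group $\Gamma/K$ is a torsion group, and each of its locally finite subgroups is finite.*

*Proof.* We first observe that a subgroup of $\Gamma$ with finite-dimensional linear span has finite image in $\Gamma/K$. Indeed, its closure is a compact linear Lie group contained in $\Gamma$. The identity component of this group is generated by one-parameter subgroups, and so lies in $K$. By Lemma 2.2 the observation applies to cyclic subgroups. Hence $\Gamma/K$ is a torsion group.

Suppose that $\Gamma/K$ has an infinite locally finite subgroup. Then there are subgroups $K\subsetneq\Lambda_1\subsetneq\Lambda_2\subsetneq\cdots$ with each $\Lambda_n/K$ finite. The span $B_n$ of $\Lambda_n$ is a finite-dimensional algebra. As it is spanned by a compact group, it is a direct sum of full matrix algebras.

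Choose inductively a decomposition of $1$ into orthogonal minimal idempotents of $B_n$, refining the decomposition chosen in $B_{n-1}$. If it has $s_n$ terms, then $\dim B_n\le s_n^2$. All these idempotents commute, so the sequence $(s_n)$ is bounded by Lemma 2.1. Therefore $\bigcup_n\Lambda_n$ has finite-dimensional span, contrary to our first observation. $\square$

To deal with finitely generated subgroups we need an auxiliary weight.

**Lemma 2.5.** *Let $\ell:\{0,1,\dots\}\to[0,\infty)$ be nondecreasing, subadditive and unbounded, with $\ell(0)=0$ and $\sum_{n\ge1}\ell(n)/n^2<\infty$. Then there is a function $\kappa$ with the same properties such that $\kappa(n)\le n/2$ and $\ell(n)=o(\kappa(n))$.*

*Proof.* The limit of $\ell(n)/n$ exists by subadditivity, and it must be $0$. For $\varepsilon>0$ put
$$\ell_\varepsilon(n)=\min_{0\le j\le n}\bigl(\ell(j)+\varepsilon(n-j)\bigr),\qquad C_\varepsilon=\sup_j\,(\ell(j)-\varepsilon j)<\infty.$$
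Then $\ell_\varepsilon$ is nondecreasing and subadditive, and
$$\ell(n)-C_\varepsilon\le\ell_\varepsilon(n)\le\min(\ell(n),\varepsilon n).$$
By dominated convergence we can choose $\varepsilon_k>0$ with $\sum_k\varepsilon_k\le\frac12$ and $\sum_n\ell_{\varepsilon_k}(n)/n^2\le2^{-k}$. Take $\kappa=\sum_k\ell_{\varepsilon_k}$. $\square$

The norm estimates in the next proof follow the methods of Dixmier [9] and Pytlik [19]. The passage to a self-adjoint ideal is as in [21] and [11].

**Lemma 2.6.** *Every finitely generated subgroup $H$ of $\Gamma/K$ of moderate growth is finite.*

*Proof.* Suppose that $H$ is infinite, and let $\Lambda$ be its preimage in $\Gamma$. Give $\Lambda$ the group topology in which $K$, with its norm topology, is an open subgroup. Then $\Lambda$ is locally compact and unimodular, and we normalize its Haar measure so that $K$ has measure $1$.

Fix a finite symmetric generating set of $H$. Let $v$ be the growth function and $|u|$ the word length of $uK$. Apply Lemma 2.5 to $\ell=\log v$ to obtain $\kappa$.

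The Bochner integral $\theta(f)=\int_\Lambda f(u)\,u\,du$ defines a bounded homomorphism $\theta:L^1(\Lambda)\to R$. The algebra $\theta(L^1(K))$ is finite-dimensional and contains $1$. By the Peter–Weyl theorem, there is a unique central idempotent $\chi$ of $L^1(K)$ such that
$$L^1(K)\cap\ker\theta=\{f\in L^1(K)\,;\ f*\chi=0\}.$$
This idempotent is continuous and self-adjoint, and $\theta(\chi)=1$. By uniqueness, $\chi$ is invariant under conjugation by $\Lambda$. Thus $\mathcal A=\chi*L^1(\Lambda)$ is a Banach $*$-algebra with unit $\chi$.

Write $\|f\|_*$ for the norm of left convolution by $f$ on $L^2(\Lambda)$, and $\mathcal C$ for the $C^*$-completion of $\mathcal A$ in this norm. For $f\in\mathcal A$ we have $\|f\|_2=\|f*\chi\|_2\le\|\chi\|_2\|f\|_*$, and hence
$$\int_{|u|\le r}|f(u)|\,du\le\|\chi\|_2\,v(r)^{1/2}\,\|f\|_*.\tag{2.1}$$
Let $\mathcal A_\kappa$ and $\mathcal E$ consist of those $f\in\mathcal A$ for which, respectively,
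$$\|f\|_\kappa=\int_\Lambda|f(u)|\exp\kappa(|u|)\,du<\infty,\qquad \|f\|_{\mathcal E}=\int_\Lambda|f(u)|\exp|u|\,du<\infty.$$
Then $\mathcal E\subseteq\mathcal A_\kappa$ are Banach $*$-algebras with unit $\chi$, dense in $\mathcal C$.

*Step 1. For $f\in\mathcal A_\kappa$, the spectral radius of $\theta(f)$ is at most $\|f\|_*$.*

Fix $M>0$ and let $r_n$ be the largest integer with $\kappa(r_n)\le Mn$. Then $\log v(r_n)=o(n)$, and by (2.1),
$$\|f^n\|_1\le\|\chi\|_2\,v(r_n)^{1/2}\|f\|_*^n+\exp(-Mn)\|f\|_\kappa^n.$$
So the spectral radius of $\theta(f)$ is at most $\max(\|f\|_*,\exp(-M)\|f\|_\kappa)$. Now let $M\to\infty$.

*Step 2. Let $J=\{f\in\mathcal A_\kappa\,;\ \theta(f)=\theta(f^*)=0\}$, and let $\bar J$ be its closure in $\mathcal C$. Then the $C^*$-algebra $\mathcal C/\bar J$ is finite-dimensional.*

The set $J$ is a closed $*$-ideal of $\mathcal A_\kappa$, and $\mathcal A_\kappa/J$ has property (F). Indeed, if $f_1,f_2,\dots$ are pairwise orthogonal modulo $J$, then (F) applies in $R$ to each of the sequences $(\theta(f_n))$ and $(\theta(f_n^*))$. So $f_n$ is nilpotent modulo $J$ for large $n$.

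Let $f=f^*\in\mathcal E$, and let $c\ge\|f\|_{\mathcal E}$ be a positive integer. Forming exponentials in $\mathcal E$, we have
$$\|\exp(inf)\|_*=1,\qquad \|\exp(inf)\|_{\mathcal E}\le\|\chi\|_1+\exp(c|n|),\qquad n\in\mathbb Z.$$
For $|u|>2c|n|$ we have $\kappa(|u|)\le|u|-c|n|$. Splitting the integral at $2c|n|$ and using (2.1), we obtain
$$\|\exp(inf)\|_\kappa\le\|\chi\|_2\exp\bigl(\kappa(2c|n|)+\tfrac12\ell(2c|n|)\bigr)+\|\chi\|_1+1.$$
Since $\kappa$ and $\ell$ are subadditive, Lemma 2.2 applies to $\exp(if)+J$. Hence this element, and with it $f+J$, has finite spectrum in $\mathcal A_\kappa/J$. The image $\dot f$ of $f$ in $\mathcal C/\bar J$ is therefore self-adjoint with finite spectrum, and so is algebraic.

Let $E_n$ be the set of self-adjoint $f\in\mathcal E$ for which $1,\dot f,\dots,\dot f^{\,n}$ are linearly dependent. These sets are closed, and they cover the self-adjoint part of $\mathcal E$. By Baire's theorem some $E_n$ has an interior point there.

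Along any real line through this point, $1\wedge\dot f\wedge\dots\wedge\dot f^{\,n}$ is a polynomial in the parameter which vanishes on an interval. Hence $E_n$ contains every self-adjoint element of $\mathcal E$. By density, every self-adjoint element of $\mathcal C/\bar J$ is algebraic of degree at most $n$. An infinite-dimensional $C^*$-algebra contains a self-adjoint element with infinite spectrum, so Step 2 is complete.

*Step 3. The homomorphism $\rho(u)=\delta_u*\chi+\bar J$ from $\Lambda$ to the unitary group of $\mathcal C/\bar J$ is injective.*

Suppose that $\rho(u)=1$. Then $f=2\chi-\delta_u*\chi-\delta_{u^{-1}}*\chi$ lies in $\bar J$. For every $j\in J$ we have $\theta(f-j)=2-u-u^{-1}$. By Step 1, the spectral radius of this element is at most $\inf_{j\in J}\|f-j\|_*=0$. Hence $\sigma(u)=\{1\}$, and $u=1$ by Lemma 2.2.

To conclude, note that $\rho$ is continuous. So $\rho(K)$ is a closed subgroup of a compact Lie group, and by Step 3, $H=\Lambda/K$ embeds in the quotient of the normalizer of $\rho(K)$ by $\rho(K)$. This quotient is a compact Lie group, so $H$ is linear. It is also finitely generated and, by Lemma 2.4, a torsion group. By Schur's theorem $H$ is finite, a contradiction. $\square$

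**Theorem 2.7.** *Let $\Gamma$ be a closed bounded group of invertible elements in a nonzero unital Banach algebra with property* (F). *Then $\Gamma$ has a compact normal subgroup $K$ with finite-dimensional linear span such that every subgroup of moderate growth of the discrete group $\Gamma/K$ is finite.*

*Proof.* With $K$ as above, such a subgroup is locally finite by Lemma 2.6, and hence finite by Lemma 2.4. $\square$

## 3. The continuity of derivations from $L^1(G)$

The *separating space* $\mathfrak S(T)$ of a linear map $T:X\to Z$ between Banach spaces consists of all limits $\lim Tx_n$ with $x_n\to0$. It is a closed subspace of $Z$. We will use the following two standard facts [7, §5.2], the second of which is the stability lemma of Jewell and Sinclair [15].

**(S1)** If $V$ is a bounded operator from $Z$ to a Banach space, then $VT$ is bounded if and only if $V\mathfrak S(T)=\{0\}$.

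**(S2)** If $U_n$ and $V_n$ are bounded operators on $X$ and $Z$, respectively, and each $TU_n-V_nT$ is bounded, then the closure of $V_1\cdots V_n\mathfrak S(T)$ is independent of $n$ for large $n$.

When $D:A\to Y$ is a derivation, $\mathfrak S(D)$ is a sub-bimodule of $Y$. The *continuity ideal*
$$I(D)=\{a\in A\,;\ a\cdot\mathfrak S(D)=\mathfrak S(D)\cdot a=\{0\}\}$$
is a closed two-sided ideal. By (1.1) and (S1), the maps $x\mapsto D(ax)$ and $x\mapsto D(xa)$ are continuous for every $a\in I(D)$.

The next lemma is a version of the classical orthogonality argument of [20,1]. It is formulated so as to apply to the measure algebra $M(G)$, which need not act on $Y$.

**Lemma 3.1.** *Let $A$ be a closed ideal of a unital Banach algebra $M$, and suppose that $A$ has a bounded approximate identity. If $D:A\to Y$ is a derivation into a Banach $A$-bimodule, then $P=\{\mu\in M\,;\ A\mu\subseteq I(D)\}$ is a closed two-sided ideal of $M$, and $M/P$ has property* (F).

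*Proof.* Put
$$P_l=\{\mu\in M\,;\ A\mu\cdot\mathfrak S(D)=\{0\}\},\qquad P_r=\{\mu\in M\,;\ \mathfrak S(D)\cdot\mu A=\{0\}\}.$$
Since $A$ has an approximate identity and $I(D)$ is closed, the inclusions $A\mu\subseteq I(D)$, $A\mu A\subseteq I(D)$ and $\mu A\subseteq I(D)$ are equivalent. It follows that $P=P_l\cap P_r$.

Property (F) passes to finite products, subalgebras and opposite algebras. By symmetry, it is therefore enough to prove that $P_l$ is a closed ideal and that $M/P_l$ has property (F).

Let $Z$ be the space of bounded operators from $A$ to $Y$. It is a Banach left $M$-module under $(\mu\Phi)(a)=\Phi(a\mu)$. Define $T:A\to Z$ by $(Tx)(a)=a\cdot D(x)$. Expanding $D(a\mu x)$ in two ways gives
$$\bigl(T(\mu x)-\mu\,Tx\bigr)(a)=D(a\mu)\cdot x-D(a)\cdot(\mu x).$$
For fixed $a$ and $\mu$ the right side is continuous in $x$. By the closed graph theorem, $x\mapsto T(\mu x)-\mu\,Tx$ is bounded. In particular, $\mathfrak S(T)$ is a submodule of $Z$.

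By (S1), $\mu$ annihilates $\mathfrak S(T)$ if and only if $x\mapsto\mu\,Tx$ is bounded. By the closed graph theorem again, this means that $x\mapsto(a\mu)\cdot D(x)$ is bounded for every $a\in A$, i.e., that $\mu\in P_l$. Thus $P_l$ is a closed two-sided ideal, and $M/P_l$ acts faithfully on $\mathfrak S(T)$.

Let $a_1,a_2,\dots\in M/P_l$ be pairwise orthogonal. We may assume that $\|a_n\|\le2^{-n}$. Putting $c_n=\sum_{k\ge n}a_k$, we have
$$a_nc_1\cdots c_n=a_n^{n+1},\qquad a_nc_1\cdots c_{n+1}=0.$$
Apply (S2) to the actions on $A$ and $Z$ of representatives of the $c_n$. For large $n$, the spaces $c_1\cdots c_n\mathfrak S(T)$ and $c_1\cdots c_{n+1}\mathfrak S(T)$ have the same closure. Hence $a_n^{n+1}\mathfrak S(T)=\{0\}$, and $a_n$ is nilpotent. $\square$

We will also need the factorization theorem of Willis [25]: *if $G$ is a $\sigma$-compact locally compact group, then every closed two-sided ideal of finite codimension in $L^1(G)$ is the sum of a closed left ideal with a bounded right approximate identity and a closed right ideal with a bounded left approximate identity.* It has the following consequence.

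**Lemma 3.2.** *Let $G$ be a locally compact group and $D$ a derivation from $L^1(G)$ into a Banach bimodule. If $I(D)$ has finite codimension, then $D$ is continuous.*

*Proof.* Let $(x_n)$ be a null sequence in $I(D)$. There is an open $\sigma$-compact subgroup $G_1$ such that every $x_n$ lies in $L^1(G_1)$. By Willis' theorem, $I(D)\cap L^1(G_1)=I_1+I_2$, where $I_1$ and $I_2$ are the left and right ideals described above.

By the open mapping theorem, $x_n=y_n+z_n$ with null sequences $(y_n)$ in $I_1$ and $(z_n)$ in $I_2$. Cohen's factorization theorem for null sequences [7, §2.9] gives $y_n=y_n'*a$ and $z_n=b*z_n'$, where $a\in I_1$, $b\in I_2$ and $y_n',z_n'\to0$. As $a,b\in I(D)$, we obtain $D(x_n)\to0$. Thus $D$ is continuous on a closed subspace of finite codimension, and hence on $L^1(G)$. $\square$

**Theorem 3.3.** *Let $G$ be a locally compact group, and suppose that there is a discontinuous derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule. Then $G$ has an open normal subgroup $N$ such that $G/N$ is infinite and every subgroup of $G/N$ of moderate growth is finite. In particular, $G/N$ is a torsion group with no infinite abelian or locally finite subgroup.*

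*Proof.* Let $D$ be such a derivation and put $I=I(D)$. By Lemma 3.2, $I$ has infinite codimension. Apply Lemma 3.1 with $A=L^1(G)$ and $M=M(G)$. Then $R=M(G)/P$ is a nonzero unital Banach algebra with property (F).

Put $\pi(g)=\delta_g+P$, and let $\Gamma$ be the norm closure of $\pi(G)$. This is a closed bounded group of invertible elements. Let $K$ be given by Theorem 2.7, and put $N=\pi^{-1}(K)$. Then $N$ is normal and $G/N$ embeds in $\Gamma/K$. It remains to prove that $N$ is open and has infinite index.

By the Gleason–Yamabe theorem [17], $G$ has an open subgroup $G_1$ such that the family $\mathcal N$ of compact normal subgroups $C$ of $G_1$ with $G_1/C$ a Lie group has arbitrarily small members. This family is closed under finite intersections. For $C\in\mathcal N$ let $\omega_C$ be the normalized Haar measure of $C$, and put $q_C=\omega_C+P$.

The $q_C$ are idempotents, and $q_Cq_{C'}=q_{C'}q_C=q_C$ when $C'\subseteq C$. A strictly increasing sequence of idempotents would have nonzero orthogonal differences, contrary to (F). So there is $C\in\mathcal N$ such that $q_{C'}=q_C$ for every $C'\in\mathcal N$ contained in $C$. This means that
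$$f*\omega_{C'}-f*\omega_C\in I,\qquad f\in L^1(G).$$
As $C'$ shrinks, $f*\omega_{C'}\to f$. Hence $q_C=1$. Since $\delta_g*\omega_C=\omega_C$ for $g\in C$, the homomorphism $\pi$ is trivial on $C$.

We thus obtain a homomorphism of abstract groups $G_1/C\to\Gamma/K$. The image of a one-parameter subgroup is abelian, hence finite. It is also divisible, hence trivial. The identity component of the Lie group $G_1/C$ is open and is generated by one-parameter subgroups. Therefore $N$ is open.

Suppose finally that $N$ has finite index. Then $\pi(G)$ lies in finitely many cosets of $K$, so its span has a finite basis $\pi(g_1),\dots,\pi(g_d)$. Let $f\in L^1(G)$. Every $f*\delta_g$ lies in the closed subspace
$$I+\operatorname{span}\{f*\delta_{g_1},\dots,f*\delta_{g_d}\},$$
and hence so does $f*h=\int_G h(g)\,f*\delta_g\,dg$ for every $h\in L^1(G)$.

Thus left multiplication by $f$ on $L^1(G)/I$ has rank at most $d$. Letting $f$ run through an approximate identity, we see that the identity operator of $L^1(G)/I$ is a strong limit of operators of rank at most $d$. So $I$ has codimension at most $d$, a contradiction. $\square$

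By a *discrete quotient* we mean a quotient by an open normal subgroup.

**Corollary 3.4.** *Every derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule is continuous in each of the following cases:*

*(i) every infinite discrete quotient of $G$ has an infinite abelian subgroup;*

*(ii) $G$ is an elementary amenable discrete group or, more generally, every discrete quotient of $G$ is elementary amenable;*

*(iii) $G$ has moderate growth;*

*(iv) $G$ is an irreducible lattice in a connected semisimple Lie group with finite centre, no compact factors, and real rank at least $2$;*

*(v) $G$ is a branch group with the discrete topology.*

*Proof.* In each case we check that $G$ has no quotient of the kind described in Theorem 3.3. For (i) this is immediate. For (ii) it holds because elementary amenable torsion groups are locally finite [2].

(iii): Let $N$ be an open normal subgroup and $F$ a finite subset of $G/N$. Choose a compact neighbourhood $V$ of the identity whose image contains $F$. Then $|F^n|\,m(V\cap N)\le m(V^{n+1})$. So $G/N$ has moderate growth.

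(iv): By Margulis' normal subgroup theorem [16], a normal subgroup of infinite index is finite. The lattice is infinite, finitely generated, and linear modulo a finite subgroup. By Schur's theorem it has an element of infinite order, and so do all its infinite quotients.

(v): Every proper quotient of a branch group is virtually abelian [13]. The group itself contains the direct sum of the nontrivial rigid stabilizers of infinitely many pairwise incomparable vertices, and hence an infinite abelian subgroup. So (i) applies. $\square$

Case (i) includes compact, connected and factorizable groups, and case (iii) includes all groups of polynomial growth.

**Example 3.5.** Let $G$ be a cocompact lattice in $SL_3(\mathbb R)$. It has exponential growth. Its elements are diagonalizable over $\mathbb C$ and its abelian subgroups are finitely generated. By [3], a linear group in characteristic zero which is a product of finitely many cyclic groups of diagonalizable matrices is virtually solvable. So $G$ is not factorizable. Thus neither [24] nor [21] applies, but every derivation from $\ell^1(G)$ is continuous by (iv).

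**Example 3.6.** Let $G=\langle a,t\mid ta^2t^{-1}=a^3\rangle$. In a torsion quotient, $a^2$ and $a^3$ have the same order, so the order of $a$ is prime to $6$. Then $t$ normalizes $\langle a\rangle$, and the quotient is finite. Hence every derivation from $\ell^1(G)$ is continuous.

The free group $F_2$ maps onto Ol'shanskii's nonamenable groups all of whose proper subgroups are finite [18]. Theorem 3.3 therefore gives no conclusion for $F_2$. We do not know whether $\ell^1(F_2)$ admits a discontinuous derivation, nor have we settled the problem for all amenable groups.

## 4. On algebras of pseudofunctions

Let $G$ be a discrete group, let $1<p<\infty$, and let $\lambda$ be the left regular representation of $G$ on $\ell^p(G)$. The algebra $PF_p(G)$ of *$p$-pseudofunctions* is the norm closure of $\lambda(\mathbb CG)$. For these algebras the subgroup $N$ of Theorem 3.3 turns out to be amenable, which removes the difficulty with free groups. Related results for groups of polynomial growth can be found in [12].

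**Lemma 4.1.** *Let $\theta$ be a bounded unital homomorphism of $PF_p(G)$ into a nonzero Banach algebra. If $N$ is a subgroup of $G$ and $\theta(\lambda(N))$ has finite-dimensional span, then $N$ is amenable.*

*Proof.* The action of $N$ on this span by left multiplication is bounded, and so is similar to a unitary representation $\tau$, of dimension $d$ say. There is a constant $C$ such that $\|\tau(f)\|\le C\|\lambda(f)\|$ for $f\in\mathbb CN$.

Let $\mu$ be a finitely supported probability measure on $N$. The operator $\sum_g\mu(g)\,\tau(g)\otimes\overline{\tau(g)}$ has a nonzero fixed vector. It is a $d\times d$ block matrix with entries $\tau(\mu\bar\tau_{jk})$, where $\mu\bar\tau_{jk}$ is the pointwise product. Since $|\mu\bar\tau_{jk}|\le\mu$, we have $\|\lambda(\mu\bar\tau_{jk})\|\le\|\lambda(\mu)\|$. Hence $1\le Cd^2\|\lambda(\mu)\|$.

Applying this to the convolution powers of $\mu$ gives $\|\lambda(\mu)\|=1$. As an $N$-module, $\ell^p(G)$ is an $\ell^p$-sum of copies of $\ell^p(N)$. So every finitely supported probability measure on $N$ has convolution norm $1$ on $\ell^p(N)$. By Day's theorem [8], this is equivalent to the amenability of $N$. $\square$

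**Theorem 4.2.** *If there is a discontinuous derivation from $PF_p(G)$ into a Banach bimodule, then $G$ has an amenable normal subgroup $N$ such that $G/N$ is infinite and has no infinite subgroup of moderate growth.*

*Proof.* Let $D$ be such a derivation and put $A=PF_p(G)$. Then $1\notin I(D)$. By Lemma 3.1 with $M=A$, the nonzero algebra $R=A/I(D)$ has property (F). Apply Theorem 2.7 to the closure of the image of $G$ in $R$, and let $N$ be the preimage of $K$. By Lemma 4.1, $N$ is amenable. It remains to show that $G/N$ is infinite.

Otherwise $G$ is amenable, and $R$ is finite-dimensional because the image of $G$ has dense span. By Johnson's theorem $\ell^1(G)$ is an amenable Banach algebra, and hence so is $A$. A closed ideal of finite codimension in an amenable Banach algebra has a bounded approximate identity [4]. Factorizing null sequences in $I(D)$ as in Lemma 3.2, we conclude that $D$ is continuous, a contradiction. $\square$

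**Corollary 4.3.** *Let $1<p<\infty$. If the discrete group $G$ contains $F_2$, or is linear over a field, or satisfies one of the conditions of Corollary 3.4, then every derivation from $PF_p(G)$ into a Banach bimodule is continuous.*

*Proof.* A copy of $F_2$ meets every amenable normal subgroup $N$ trivially, so in the first case $G/N$ is not a torsion group. If $G$ is linear and does not contain $F_2$, then its finitely generated subgroups are virtually solvable [22], and its torsion quotients are locally finite. The remaining cases were checked in the proof of Corollary 3.4. $\square$

## References

[1] W. G. Bade and P. C. Curtis, Jr., *The continuity of derivations of Banach algebras*, J. Funct. Anal. 16 (1974), 372–387.

[2] C. Chou, *Elementary amenable groups*, Illinois J. Math. 24 (1980), 396–407.

[3] P. Corvaja, A. S. Rapinchuk, J. Ren and U. Zannier, *Non-virtually abelian anisotropic linear groups are not boundedly generated*, Invent. Math. 227 (2022), 1–26.

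[4] P. C. Curtis, Jr. and R. J. Loy, *The structure of amenable Banach algebras*, J. London Math. Soc. (2) 40 (1989), 89–104.

[5] H. G. Dales, *The uniqueness of the functional calculus*, Proc. London Math. Soc. (3) 27 (1973), 638–648.

[6] H. G. Dales, *Automatic continuity: a survey*, Bull. London Math. Soc. 10 (1978), 129–183.

[7] H. G. Dales, *Banach Algebras and Automatic Continuity*, Clarendon Press, Oxford, 2000.

[8] M. M. Day, *Convolutions, means, and spectra*, Illinois J. Math. 8 (1964), 100–111.

[9] J. Dixmier, *Opérateurs de rang fini dans les représentations unitaires*, Publ. Math. IHÉS 6 (1960), 13–25.

[10] Y. Domar, *Harmonic analysis based on certain commutative Banach algebras*, Acta Math. 96 (1956), 1–66.

[11] F. I. Flores, *On the continuity of intertwining operators over generalized convolution algebras*, J. Math. Anal. Appl. 542 (2025), Paper No. 128753.

[12] F. I. Flores, *On the continuity of derivations over locally regular Banach algebras*, arXiv:2507.23696.

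[13] R. I. Grigorchuk, *Just infinite branch groups*, in: New Horizons in pro-$p$ Groups, Birkhäuser, Boston, 2000, 121–179.

[14] N. P. Jewell, *Continuity of module and higher derivations*, Pacific J. Math. 68 (1977), 91–98.

[15] N. P. Jewell and A. M. Sinclair, *Epimorphisms and derivations on $L^1(0,1)$ are continuous*, Bull. London Math. Soc. 8 (1976), 135–139.

[16] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, Berlin, 1991.

[17] D. Montgomery and L. Zippin, *Topological Transformation Groups*, Interscience, New York, 1955.

[18] A. Yu. Ol'shanskii, *On the question of the existence of an invariant mean on a group*, Uspekhi Mat. Nauk 35 (1980), no. 4, 199–200.

[19] T. Pytlik, *On the spectral radius of elements in group algebras*, Bull. Acad. Polon. Sci. 21 (1973), 899–902.

[20] J. R. Ringrose, *Automatic continuity of derivations of operator algebras*, J. London Math. Soc. (2) 5 (1972), 432–438.

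[21] V. Runde, *Intertwining operators over $L^1(G)$ for $G\in[\mathrm{PG}]\cap[\mathrm{SIN}]$*, Math. Z. 221 (1996), 495–506.

[22] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972), 250–270.

[23] G. A. Willis, *The continuity of derivations and module homomorphisms*, J. Austral. Math. Soc. Ser. A 40 (1986), 299–320.

[24] G. A. Willis, *The continuity of derivations from group algebras: factorizable and connected groups*, J. Austral. Math. Soc. Ser. A 52 (1992), 185–204.

[25] G. A. Willis, *Factorization in finite-codimensional ideals of group algebras*, Proc. London Math. Soc. (3) 82 (2001), 676–700.
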